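\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathbf i}
\newcommand{\hc}{\mathcal H}
\newcommand{\cn}{\mathcal N}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cO}{\mathcal O}
\newcommand{\cP}{\mathcal P}
\newcommand{\cU}{\mathcal U}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ep}{\varepsilon}
\newcommand{\wk}{\rightharpoonup}
\newcommand{\tG}{\widetilde G}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
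\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Ran}{Ran}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dive}{div}

\begin{document}

\title[Dissipative symmetric systems without coercivity]
{The spectrum of dissipative symmetric systems in exterior domains without coercive estimates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G_b$ generate the contraction semigroup of a symmetric system of constant rank outside a compact obstacle in $\R^n$. Colombini, Petkov and Rauch showed that the spectrum of $G_b$ in $\Re z<0$ is discrete if $n\ge3$ is odd, the boundary is smooth, and both $G_b$ and $G_b^*$ are coercive. We treat all $n\geq2$, all obstacles and all maximal dissipative boundary conditions. Let $\Sigma$ be the part of the spectrum produced by singular sequences of bounded support. Unless $\Sigma=\ii\R$, the spectrum in $\Re z<0$ is discrete if and only if $\Sigma\subset\ii\R$. When $\Sigma=\ii\R$, both behaviors occur. We also characterize, by an algebraic condition on the symbol, the systems for which every strictly dissipative problem has discrete spectrum in $\Re z<0$. For Maxwell's equations with a smooth degenerate impedance, the spectrum can be the entire left half plane.
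\end{abstract}

\maketitle

\section{Introduction}

The generator of a contraction semigroup may have a whole half plane of spectrum. We ask when this is excluded for a symmetric hyperbolic system in an exterior domain whose energy is absorbed by the boundary.

Let $n\ge2$, let $A_1,\dots,A_n$ be Hermitian $(r\times r)$ matrices, and put $A(\xi)=\sum A_j\xi_j$, $G=\sum A_j\partial_{x_j}$. Our standing assumption is
\[
\operatorname{Rank}A(\xi)=r-d_0>0\quad\text{for all }\xi\in\R^n\setminus\{0\}.
\]
The nonzero eigenvalues of $A(\xi)$ may change multiplicity. Let $K\subset\{|x|<\rho\}$ be compact and set $\Omega=\R^n\setminus K$, $\Gamma=\partial\Omega$, $\hc=L^2(\Omega:\C^r)$, $\C_-=\{\Re z<0\}$.

\begin{definition}
A \emph{dissipative realization} of $G$ is the generator $G_b$ of a strongly continuous contraction semigroup $V(t)$ on $\hc$ such that $C_0^\infty(\Omega)\subset D(G_b)$ and $G_bu=Gu$ in $\Omega$ for all $u\in D(G_b)$.
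\end{definition}

The adjoint $G_b^*$ is then a dissipative realization of $-G$. The basic example is a \emph{smooth boundary problem}. Here $\Gamma$ is smooth, $\nu$ is the unit normal pointing out of $\Omega$, and $\cn(x)\subset\C^r$, $x\in\Gamma$, is a smooth family of maximal subspaces on which $\la A(\nu(x))u,u\ra\le0$. The operator $G_b$ is the closure of $G$ on the functions in $C^1(\overline\Omega)$ of bounded support with $u(x)\in\cn(x)$ on $\Gamma$ (see \cite{LP1}, \cite{R}).

Let $\hc_b$ be the closed span of the eigenvectors of $G_b$ with imaginary eigenvalues. We call the spectrum \emph{discrete} in an open set if there it consists of isolated eigenvalues of finite algebraic multiplicity. Consider the coercive estimate
\[
(H)\qquad \|u\|_{H^1(\Omega)}\le C(\|u\|+\|G_bu\|),\qquad u\in D(G_b)\cap(\Ker G_b)^\perp,
\]
and its analogue $(H)^*$ for $G_b^*$. The main result of Colombini, Petkov and Rauch \cite[Theorem 1.4]{CPR} concerns smooth boundary problems with $n\ge3$ odd and $\Omega$ connected. It says that if $(H)$ and $(H)^*$ both hold, then $G_b|_{\hc_b^\perp}$ has discrete spectrum in $\C_-$ and continuous spectrum $\ii\R$. In place of these hypotheses we use a set attached to every realization.

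\begin{definition}
A \emph{singular sequence} at $z\in\C$ is a sequence $u_k\in D(G_b)$ such that
\[
\supp u_k\subset\{|x|\le\rho\},\quad \|u_k\|=1,\quad u_k\wk0,\quad (G_b-z)u_k\to0 .
\]
We denote by $\Sigma$ the set of $z$ at which there is a singular sequence.
\end{definition}

By a diagonal argument, $z\in\Sigma$ as soon as for every $\ep>0$ the last condition can be met in the weaker form $\limsup\|(G_b-z)u_k\|\le\ep$. Thus $\Sigma$ is a closed subset of $\{\Re z\le0\}$. Its points lie in the spectrum, and $G_b-z$ is not Fredholm there. By Lemma \ref{lem:int} below, a singular sequence at $z\ne0$ concentrates on $\Gamma$. So $\Sigma\setminus\{0\}$ depends only on high frequency behavior at the boundary. Our first result requires no hypothesis on $K$ or on the boundary condition.

\begin{theorem}\label{thm:main}
Let $n\ge2$ and let $G_b$ be any dissipative realization of $G$. Let $\cO$ be the connected component of $\C\setminus\Sigma$ containing $\{\Re z>0\}$.

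$(a)$ The spectrum of $G_b$ in $\cO\cap\C_-$ is discrete and has no accumulation point in $\cO\setminus\{0\}$.

$(b)$ Every point of $\ii\R$ is in the continuous spectrum of $G_b|_{\hc_b^\perp}$.

In particular, if $\Sigma\ne\ii\R$, the spectrum in $\C_-$ is discrete if and only if $\Sigma\subset\ii\R$.
\end{theorem}

\begin{corollary}\label{cor:H}
The conclusion of \cite[Theorem 1.4]{CPR} holds for all $n\ge2$, all $K$ and all dissipative realizations satisfying either one of $(H)$, $(H)^*$. It suffices that restriction be compact from $D(G_b)\cap(\Ker G_b)^\perp$ to $L^2(\Omega\cap\{|x|\le\rho\})$.
\end{corollary}

Next we ask whether strict dissipation alone is enough. When $\Omega$ has Lipschitz boundary, we call $G_b$ \emph{strictly dissipative} if there is $c>0$ such that every $u\in D(G_b)$ has its normal trace $A(\nu)u$ in $L^2(\Gamma)$ and
\begin{equation}\label{eq:strict}
\Re\la G_bu,u\ra\le-c\|A(\nu)u\|^2_{L^2(\Gamma)}.
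\end{equation}
For a smooth boundary problem this is the usual condition $\la A(\nu)u,u\ra\le-2c|A(\nu)u|^2$ on $\cn(x)$. For a two-dimensional subspace $\Pi\subset\R^n$ put
\[
W(\Pi)=\sum_{\xi\in\Pi\setminus\{0\}}\Ker A(\xi)\subset\C^r,
\]
and introduce the condition
\[
(W)\qquad \dim W(\Pi)\ \text{does not depend on }\Pi .
\]

\begin{theorem}\label{thm:strict}
$(a)$ If $(W)$ holds, then $\Sigma\subset\{0\}$ for every Lipschitz $\Omega$ and every strictly dissipative $G_b$. Hence the spectrum in $\C_-$ is discrete.

$(b)$ If $(W)$ fails, there is a smooth convex obstacle such that, for every strictly dissipative smooth boundary problem outside it, $\Sigma$ contains a half line $\{t\sigma:t>0\}\subset\C_-$.
\end{theorem}

\begin{example}
Condition $(W)$ is trivially true if $n=2$ or $d_0=0$. For Maxwell's equations $\dim W(\Pi)=4$, and for acoustics $\dim W(\Pi)=n$, so it holds in these cases too. It fails for the strictly hyperbolic system in $\R^3$ with
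\[
A(\xi)=\begin{pmatrix}0&\xi_1+\ii\xi_2&\xi_3\\ \xi_1-\ii\xi_2&0&0\\ \xi_3&0&0\end{pmatrix}.
\]
Indeed, the kernel is spanned by $(0,\xi_3,-\xi_1-\ii\xi_2)$, so $\dim W(\Pi)$ is $1$ for $\Pi=\{\xi_3=0\}$ and $2$ otherwise. The system $A\oplus\overline A$ is unitarily equivalent to a real symmetric one and also violates $(W)$. In these examples $\Ran A(\xi)=\Ker Q(\xi)$ with $Q$ linear in $\xi$, which is condition $(E)$ of \cite{CPR}. Thus $(E)$ and strict dissipation together do not imply $(H)$.
\end{example}

The last theorem shows that the alternatives allowed by Theorem \ref{thm:main} occur for smooth boundary problems. Its first three parts concern Maxwell's system in $\R^3$ with a smooth boundary,
\begin{equation}\label{eq:max}
G(E,B)=(\curl B,-\curl E),\qquad E_{tan}=-\gamma\,\nu\wedge B\ \text{ on }\Gamma,
\end{equation}
where $\gamma\in C^\infty(\Gamma)$ and $\Re\gamma\ge0$.

\begin{theorem}\label{thm:ex}
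$(a)$ Let $\Gamma$ be connected and let $\gamma\ge0$ vanish somewhere but not identically. Then $\Sigma=(-\infty,0]$, and the spectrum in $\C_-\setminus\R$ is discrete.

$(b)$ If $\Gamma$ is the unit sphere and $\gamma=x_1^2+\ii x_2^3$, then $\sigma(G_b)=\Sigma=\{\Re z\le0\}$.

$(c)$ If $\Gamma$ is the unit sphere and $\gamma=\ii x_2^3$, then $\sigma(G_b)=\Sigma=\ii\R$.

$(d)$ There is a smooth boundary problem for an elliptic $(2\times2)$ system outside the unit disc such that $\Sigma=\ii\R$ and every $z\in\C_-$ is an eigenvalue.
\end{theorem}

For the wave equation in odd dimensions, discreteness is due to Lax and Phillips \cite{LP2}. Petkov \cite[Section 6]{P1} obtained it in even dimensions for a smooth damping coefficient which nowhere equals $1$. Example \ref{ex:wave} removes this restriction. Coercive estimates for non elliptic systems go back to Majda \cite{M}. The later papers \cite{CPR2}, \cite{P2} locate and count the eigenvalues of \eqref{eq:max} for positive $\gamma$, where \cite{CPR} applies. Eller and Karabash \cite{EK} study maximal dissipativity for degenerate impedances. Essential spectrum created by singular perturbations is known for Dirac operators, see for instance \cite{BBHP}.

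As in \cite{CPR}, the difficulty in Theorem \ref{thm:main} is to find one point where a Fredholm family is invertible. We take from \cite{LP2}, \cite{CPR} the idea of looking at low frequency, where the free spectral density is small. Those papers use the scattering matrix and its regularity at $0$, which rest on the parity of $n$ and on coercivity. We instead continue an operator of Birman--Schwinger type from $\C_-$ into $\Re z>0$, and let $z\to0$ there. The only information then needed about $G_b$ is the resolvent bound valid for every contraction semigroup. We do not address whether eigenvalues can accumulate at $0$. Under the hypotheses of \cite{CPR} this is excluded by Proposition 4.11 of that paper.

The proof of Theorem \ref{thm:strict}$(a)$ uses kernels supported in cones together with the Nullstellensatz, a device of Smith \cite{S} developed further in \cite{IMOT}. Related conditions at complex frequencies are studied in \cite{GS}, \cite{HNR}. For Maxwell's equations the resulting compactness is known \cite{C}.

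Section 2 constructs the Fredholm family, and Section 3 proves Theorem \ref{thm:main} and Corollary \ref{cor:H}. The two parts of Theorem \ref{thm:strict} occupy Sections 4 and 5. Section 6 proves Theorem \ref{thm:ex}.

\section{The Fredholm family $T(z)$}

Let $H_0=L^2(\R^n:\C^r)$ and let $J:\hc\to H_0$ be extension by zero. Let $G_0$ be the skew-adjoint realization of $G$ on $H_0$, and put $U_0(t)=e^{tG_0}$, $R_0(z)=(z-G_0)^{-1}$. Since the unit sphere is connected and $A(-\omega)=-A(\omega)$, for $|\omega|=1$ the matrix $A(\omega)$ has exactly $d=(r-d_0)/2$ positive eigenvalues $\tau_j(\omega)$. They lie in a fixed interval $[v_{\min},v_{\max}]\subset(0,\infty)$.

The orthogonal projector $P(\xi)$ on $\Ker A(\xi)$ is real analytic for $\xi\ne0$. The multiplier $P=P(D)$ projects on $\Ker G_0$. Differentiating $A(\xi)P(\xi)=0$ and multiplying on the left by $P(\xi)$ gives
\begin{equation}\label{eq:PAP}
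P(\xi)A_jP(\xi)=0,\qquad j=1,\dots,n.
\end{equation}
The first part of the next lemma is the usual starting point of compensated compactness for constant rank operators \cite{Mu}.

\begin{lemma}\label{lem:int}
$(a)$ Let $v_k\wk0$ in $H_0$ have supports in a fixed ball, and let $Gv_k$ be bounded in $H^{-3/4}(\R^n)$. Then $(I-P)v_k\to0$.

$(b)$ Let $z\ne0$. If $u_k\wk0$ and $(G-z)u_k\to0$ in $L^2_{loc}(\Omega)$, then $u_k\to0$ in $L^2_{loc}(\Omega)$.
\end{lemma}

\begin{proof}
$(a)$ We have $|(I-P(\xi))\hat v_k|\le|A(\xi)\hat v_k|/(v_{\min}|\xi|)$. So the frequencies $|\xi|\geq L$ contribute $O(L^{-1/4})$ to the norm, uniformly in $k$. For $|\xi|\le L$ the functions $\hat v_k$ tend to $0$ pointwise and boundedly.

$(b)$ For $\chi\in C_0^\infty(\Omega)$, part $(a)$ applies to $\chi u_k$ and to $(\partial_j\chi)u_k$. Apply $P$ to
\[
z\chi u_k=G(\chi u_k)-\sum_jA_j(\partial_j\chi)u_k+o(1).
\]
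By $PG=0$ and \eqref{eq:PAP} we get $P\chi u_k\to0$. Hence $\chi u_k\to0$.
\end{proof}

Fix $\varphi\in C_0^\infty(\{|x|<\rho\})$ equal to $1$ near $K$, and put $\psi=1-\varphi$ and $C_\psi=[G,\psi]=A(\nabla\psi)$. If $u,Gu\in\hc$, mollification and truncation show that $\psi u\in D(G_b)$. Therefore multiplication by $\varphi$ preserves $D(G_b)$.

On $H_0=\hc\oplus L^2(K)$ the operator $\tG=G_b\oplus0$ generates a contraction semigroup. Put
\[
R(z)=(z-\tG)^{-1},\qquad \cD=R(1)-R_0(1).
\]
The relation $(1-G)(\psi u)=\psi(1-G)u-C_\psi u$ gives
\[
\psi R(1)=R_0(1)(\psi-C_\psi R(1)),\qquad R(1)(\psi-C_\psi R_0(1))=\psi R_0(1).
\]
Both identities also hold with $R_0(1)$ in place of $R(1)$. Subtracting, we find
\begin{equation}\label{eq:D}
\cD=(\varphi-R_0(1)C_\psi)\cD=\cD(\varphi+C_\psi R_0(1)).
\end{equation}
Let $w=e^{-a|x|}$ with $0<2av_{\max}<1$. The energy estimate gives $\|w^{-s}U_0(t)w^s\|\le e^{|s|av_{\max}t}$ for $t\ge0$, so $w^{-s}R_0(1)w^s$ is bounded for $|s|\le2$. Consequently $\cD=wBw$, where
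\begin{equation}\label{eq:B}
B=\big[w^{-1}(\varphi-R_0(1)C_\psi)\big]\,\cD\,\big[(\varphi+C_\psi R_0(1))w^{-1}\big]
\end{equation}
is bounded. Moreover $B=B'w$ with $B'$ bounded.

We now continue the free resolvent. Choose measurable orthonormal eigenvectors $r_j(\omega)$ for the $\tau_j(\omega)$. Let $\cE(\lambda)$ be convolution with
\[
(2\pi)^{-n}\sum_{j=1}^d\int_{|\omega|=1}e^{\ii\lambda x\cdot\omega/\tau_j(\omega)}\,\tau_j(\omega)^{-n}\,r_j(\omega)r_j(\omega)^*\,d\omega .
\]
Then $w\cE(\lambda)w$ is an analytic family of Hilbert--Schmidt operators for $|\Im\lambda|<b:=av_{\min}$. The substitution $\xi=\lambda\omega/\tau_j(\omega)$, $\lambda\in\R\setminus\{0\}$, shows that $-\ii G_0$ has spectral density $|\lambda|^{n-1}\cE(\lambda)$ away from $0$. Thus
\[
wR_0(z)w=\frac{wPw}{z}+\int_\R\frac{|\lambda|^{n-1}\,w\cE(\lambda)w}{z-\ii\lambda}\,d\lambda,\qquad\Re z\ne0,
\]
with strong convergence at infinity. The density is analytic near each open half axis. Deform the contour near any $\lambda\ne0$. We find that $wR_0(z)w$ continues from $\C_-$ to an analytic family $F(z)$ on
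\[
\cU=\{\Re z<b\}\setminus[0,b).
\]
On the half strips $\cU_\pm=\{0<\Re z<b,\ \pm\Im z>0\}$ the residue theorem gives
\begin{equation}\label{eq:jump}
F(z)=wR_0(z)w-2\pi(\mp\ii z)^{n-1}w\cE(-\ii z)w .
\end{equation}
Writing $\kappa=1-z$, define
\[
T(z)=I-\kappa B\big(w^2+\kappa F(z)\big),\qquad z\in\cU .
\]

\begin{proposition}\label{prop:fred}
For $z\in\cU\setminus\Sigma$ the operator $T(z)$ has finite dimensional kernel and closed range.
\end{proposition}

\begin{proof}
It suffices to show that $h_k\wk0$ and $T(z)h_k\to0$ imply $h_k\to0$. Set
\[
v_k=w^{-1}F(z)h_k,\qquad u_k=wh_k+\kappa v_k,
\]
so that $T(z)h_k=h_k-\kappa B(wu_k)$. Both sequences tend weakly to $0$ in the space $w^{-1}H_0$, on which $R_0(1)$ is bounded. The identities $v_k=R_0(1)u_k$ and $(1-G)v_k=u_k$ hold for $z\in\C_-$, and hence on $\cU$ by analyticity. Put
\[
f_k=\varphi u_k+C_\psi v_k=(1-G)(\varphi v_k).
\]
Then $f_k\wk0$ in $H_0$ and $R_0(1)f_k=\varphi v_k$. By \eqref{eq:D} and \eqref{eq:B}, $wB(wu_k)=\cD f_k$. Consider
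\[
y_k=R(1)f_k+\psi v_k=v_k+\cD f_k .
\]
This function is locally in $D(\tG)$, and $(1-\tG)y_k=u_k$. Hence
\begin{equation}\label{eq:y}
(z-\tG)y_k=u_k-\kappa y_k=wh_k-\kappa\cD f_k=wT(z)h_k\to0 .
\end{equation}
Since $z\ne0$, we get $y_k\to0$ in $L^2(K)$. Lemma \ref{lem:int}$(b)$ gives $y_k\to0$ in $L^2_{loc}(\Omega)$. It follows that the weakly null sequence $\varphi y_k|_\Omega\in D(G_b)$ satisfies $(G_b-z)(\varphi y_k)\to0$. As $z\notin\Sigma$, it tends to $0$ in norm.

Thus $y_k\to0$ in $L^2_{loc}(\R^n)$, and by \eqref{eq:y} so does $u_k$. Since $wu_k$ is bounded in $H_0$, we obtain $w^2u_k\to0$ in $H_0$. Finally $h_k=T(z)h_k+\kappa B'(w^2u_k)\to0$.
\end{proof}

\section{Invertibility near $0$ and the spectrum of $G_b$}

For $\Re z\ne0$ put
\[
L_0(z)=I+\kappa R_0(z)=(I-\kappa R_0(1))^{-1},\qquad T_0(z)=I-\kappa BwL_0(z)w .
\]
Then $T=T_0$ on $\C_-$, and
\begin{equation}\label{eq:BS}
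(z-\tG)R(1)L_0(z)=(I-\kappa R(1))L_0(z)=I-\kappa wBwL_0(z).
\end{equation}
Recall that $I-XY$ is invertible whenever $I-YX$ is, with inverse $I+X(I-YX)^{-1}Y$. So \eqref{eq:BS} shows that if $z\in\C_-$ and $T(z)$ is invertible, then $z\notin\sigma(G_b)$ and
\begin{equation}\label{eq:res}
R(z)=R(1)L_0(z)\big[I+\kappa wT(z)^{-1}BwL_0(z)\big].
\end{equation}
For $\Re z>0$ let $L(z)=I+\kappa R(z)=(I-\kappa R(1))^{-1}$. From $L-L_0=\kappa L_0\cD L=\kappa L\cD L_0$ we obtain
\begin{equation}\label{eq:T0}
T_0(z)^{-1}=I+\kappa BwL(z)w,\qquad\Re z>0 .
\end{equation}

\begin{proposition}\label{prop:inv}
The operators $T(\ep(1\pm\ii))$ are invertible for small $\ep>0$.
\end{proposition}

\begin{proof}
Let $z=\ep(1\pm\ii)$. By \eqref{eq:jump} and \eqref{eq:T0},
\begin{equation}\label{eq:small}
T_0(z)^{-1}T(z)-I=2\pi\kappa^2(\mp\ii z)^{n-1}\big(I+\kappa BwL(z)w\big)B\,w\cE(-\ii z)w .
\end{equation}
Since $\|R(z)\|\le1/\ep$, the right side is $O(\ep^{n-2})$. This settles the case $n\ge3$.

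Let $n=2$, and let $P_*$ be the orthogonal projector on $\Ker\tG=\Ker\tG^*$. As $\ep\to0$, the bounded family $zL(z)$ tends strongly to $P_*$, as one checks on $\Ker\tG$ and on $\Ran\tG$. The operators $w\cE(-\ii z)w$ tend in norm to $w\cE(0)w$, whose range lies in the finite dimensional space $\{wc:c\in\C^r\}$. So \eqref{eq:small} tends to $0$ in norm provided that $P_*wB(wc)=0$ for all $c\in\C^r$.

To see this, let $f_m=\chi(x/m)c$ with $\chi\in C_0^\infty(\R^2)$ equal to $1$ near $0$. Then $\cD f_m=wB(wf_m)\to wB(wc)$. Since $P_*R(1)=P_*$,
\[
P_*\cD f_m=P_*(f_m-R_0(1)f_m)=-P_*R_0(1)Gf_m .
\]
In dimension two $Gf_m$ is bounded in $H_0$, and its support escapes to infinity. Hence $Gf_m\wk0$, and $P_*wB(wc)=0$.
\end{proof}

We use two standard facts. The index of a continuous family of semi-Fredholm operators is locally constant \cite[Chapter IV]{K}. An analytic Fredholm family on a connected open set, invertible at one point, has a meromorphic inverse whose principal parts have finite rank \cite[Theorem 2.4]{CPR}.

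\begin{proof}[Proof of Theorem \ref{thm:main}]
$(a)$ Let $\cU'$ be the union of the components of $\cU\setminus\Sigma$ which contain $\cU_+$ or $\cU_-$. By Propositions \ref{prop:fred} and \ref{prop:inv}, $T(z)$ is Fredholm of index $0$ on $\cU'$, and $T(z)^{-1}$ is meromorphic there with principal parts of finite rank.

Let $z\in\cO\setminus\{0\}$ with $\Re z\le0$, and join $z$ to $1$ by a path in $\cO\setminus\{0\}$. Up to its first point on $\ii\R$ this path stays in $\cU\setminus\Sigma$. A small disc around that point lies in $\cU\setminus\Sigma$ and meets $\cU_+\cup\cU_-$. Hence $z\in\cU'$, and $(a)$ follows from \eqref{eq:res}.

If $\Sigma$ is a proper subset of $\ii\R$, then $\cO\supset\C_-$. Conversely, discreteness in $\C_-$ makes $G_b-z$ Fredholm there, so $\Sigma\subset\ii\R$. This proves the last assertion of the theorem.

$(b)$ For real $\lambda$ we have $\Ker(G_b-\ii\lambda)=\Ker(G_b^*+\ii\lambda)$, because $V(t)$ is a contraction. So $\hc_b$ reduces $V(t)$, which is unitary on it. On $\hc_b^\perp$ the operator $G_b-\ii\lambda$ is injective with dense range. It remains to find approximate eigenvectors in $\hc_b^\perp$.

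Fix $\lambda_0\in\R$ and $\ep>0$. Take $0\ne\beta\in C_0^\infty((\lambda_0-\ep,\lambda_0+\ep)\setminus\{0\})$ and a compactly supported $f_0$ such that $f=\beta(-\ii G_0)f_0$ has norm $1$. Then
\[
wU_0(t)f=\int e^{\ii\lambda t}\beta(\lambda)|\lambda|^{n-1}w\cE(\lambda)f_0\,d\lambda
\]
decreases rapidly in $H_0$. As $t\to\infty$, the functions $f_t=\psi U_0(t)f\in D(G_b)$ satisfy
\[
\|f_t\|\to1,\qquad f_t\wk0,\qquad\limsup\|(G_b-\ii\lambda_0)f_t\|\le\ep .
\]
Let $P_b$ be the orthogonal projector on $\hc_b$. Since $(\partial_t-G_b)f_t=-C_\psi U_0(t)f$ is integrable in $t$, the function $V(t)^*P_bf_t$ converges in norm. Its scalar product with each eigenvector in $\hc_b$ tends to $0$. Hence $\|P_bf_t\|\to0$, and $(I-P_b)f_t$ are the required vectors.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:H}]
By Rellich's theorem, $(H)$ implies the compactness hypothesis. Let $u_k$ be a singular sequence at $z\ne0$. Since $\Ran G_b\perp\Ker G_b$, the component of $u_k$ in $\Ker G_b$ tends to $0$. The other component tends weakly to $0$ in $D(G_b)$, hence strongly in $L^2(\Omega\cap\{|x|\le\rho\})$. This contradicts $\|u_k\|=1$. So $\Sigma\subset\{0\}$ and Theorem \ref{thm:main} applies. Under $(H)^*$, apply this argument to $G_b^*$ and note that discreteness in $\C_-$ passes to the adjoint.
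\end{proof}

\begin{example}\label{ex:wave}
Let $\Omega$ be Lipschitz and $0\le\gamma\in L^\infty(\Gamma)$. Take $G(p,v)=(\dive v,\nabla p)$ on the pairs with $p\in H^1$, $v,\dive v\in L^2$ and $\nu\cdot v=-\gamma p$. By the Lax--Milgram lemma this is a dissipative realization. For a singular sequence at $z$ we have $p_k\wk0$ in $H^1$, so $p_k\to0$ in $L^2(\Omega)$ and in $L^2(\Gamma)$. The identity $\la\nabla p_k,v_k\ra+\la p_k,\dive v_k\ra=-\int_\Gamma\gamma|p_k|^2$ gives $z\|v_k\|^2\to0$. Thus $\Sigma\subset\{0\}$. For every $n\ge2$, the set of $z\in\C_-$ for which
\[
(\Delta-z^2)p=0\ \text{ in }\Omega,\qquad\partial_\nu p+z\gamma p=0\ \text{ on }\Gamma
\]
has a nonzero $H^1$ solution is therefore discrete.
\end{example}

\begin{remark}
Both $n\ge2$ and constant rank are needed in Theorem \ref{thm:main}. Let $G=\partial_{x_1}$, let $K$ be the unit ball, and let $V(t)$ be translation with absorption on $K$. Integration along lines parallel to the $x_1$ axis shows that $\Sigma=\emptyset$. However, for every $z\in\C_-$ the function equal to $e^{zx_1}$ on $\Omega\cap\{x_1>0,\ x_2^2+\dots+x_n^2<1\}$, and to $0$ elsewhere, is an eigenfunction.
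\end{remark}

\section{Strictly dissipative problems under the condition $(W)$}

If $\Omega$ is Lipschitz, then $GJu=JGu-A(\nu)u\,dS$. So \eqref{eq:strict} and the trace theorem give
\begin{equation}\label{eq:ext}
\|GJu\|_{H^{-3/4}(\R^n)}\le C(\|u\|+\|G_bu\|),\qquad u\in D(G_b).
\end{equation}
For a singular sequence, Lemma \ref{lem:int} then controls $(I-P)Ju_k$. To control the remaining part we replace $P$ by a projector that respects supports.

\begin{lemma}\label{lem:alg}
Assume $(W)$ and $d_0>0$. For some $N\ge1$ there are matrix polynomials $M_\alpha$, $|\alpha|=N$, homogeneous of degree $N$, such that
\[
A(\xi)M_\alpha(\xi)=0,\qquad M_\alpha(\xi)P(\xi)=\xi^\alpha P(\xi),\qquad\xi\in\R^n\setminus\{0\}.
\]
\end{lemma}

\begin{proof}
Over the field of rational functions, $\Ker A$ has dimension $d_0$ and has a basis of homogeneous polynomial vectors. Take their exterior product and divide by the greatest common divisor of its components. This gives a homogeneous polynomial $q=(q_I):\C^n\to\Lambda^{d_0}\C^r$, of degree $m$ say, whose zero set $Z$ has codimension at least $2$. At real points $\xi\ne0$ outside $Z$, the vector $q(\xi)$ represents $\Ker A(\xi)$.

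No real $\xi_0\ne0$ lies in $Z$. Indeed, $P$ extends holomorphically near $\xi_0$. There $q=f\tilde q$, where $f$ is holomorphic and $\tilde q$ is a nonvanishing holomorphic generator of $\Lambda^{d_0}\Ran P$. If $f(\xi_0)=0$, then $Z$ would contain a piece of hypersurface.

Let $\Pi$ be a real plane, with linear coordinates $(s,t)$ on its complexification $\Pi_\C$. Kronecker's normal form of a matrix pencil \cite[Chapter XII]{G} provides integers $\ep_i\geq0$ and linearly independent vectors $e_{il}$, for $1\le i\le d_0$ and $0\le l\le\ep_i$, such that the vectors
\[
k_i(s,t)=\sum_{l=0}^{\ep_i}s^lt^{\ep_i-l}e_{il}
\]
are annihilated by $A|_{\Pi_\C}$. The $k_i$ are independent at every $(s,t)\ne0$, so they span the kernel at real points. Therefore $\dim W(\Pi)=d_0+\sum\ep_i$, and $q|_{\Pi_\C}=f_\Pi\,k_1\wedge\dots\wedge k_{d_0}$ with a homogeneous polynomial $f_\Pi\ne0$. Comparing degrees,
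\[
\dim W(\Pi)=d_0+m-\deg f_\Pi .
\]
Also, $\deg f_\Pi=0$ exactly when $\Pi_\C\cap Z\subset\{0\}$. The complex planes meeting $Z\setminus\{0\}$ form a proper algebraic subset of the Grassmannian, which cannot contain all real planes. So $\deg f_\Pi=0$ for one $\Pi$, and by $(W)$ for all $\Pi$. Each point of $\C^n$ lies in some $\Pi_\C$, whence $Z\subset\{0\}$.

For $q_I\not\equiv0$, consider the projector on $\Ker A(\xi)$ along $\{v:v_i=0,\ i\in I\}$, defined where $q_I(\xi)\neq0$. By Cramer's rule its entries are $0$ or $\pm q_{I'}/q_I$. Its product with $q_I$ is thus a homogeneous polynomial $M_I$ with $AM_I=0$ and $M_IP=q_IP$. By the Nullstellensatz, if $N$ is large and $|\alpha|=N$, then $\xi^\alpha=\sum_Ic_{\alpha I}q_I$ with homogeneous polynomials $c_{\alpha I}$ of degree $N-m$. Set $M_\alpha=\sum_Ic_{\alpha I}M_I$.
\end{proof}

\begin{lemma}\label{lem:cone}
Assume $(W)$, and let $\mathcal C\subset\R^n$ be a closed convex cone with nonempty interior. There is a symbol $M(\xi)$, smooth and homogeneous of degree $0$ for $\xi\ne0$, such that $AM=0$, $MP=P$, and the convolution kernel of $M(D)$ is supported in $\mathcal C$.
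\end{lemma}

\begin{proof}
If $d_0=0$, take $M=0$. Otherwise choose $\theta\in C_0^\infty$ supported in $\mathcal C$ with $\int\theta=1$. For $|\alpha|=N$ and $\ep>0$ put
\[
m_\alpha^\ep(\xi)=\frac{N!}{\alpha!}\int\frac{y^\alpha\theta(y)\,dy}{(y\cdot\xi-\ii\ep)^N}.
\]
This is the Fourier transform of a finite measure on $\mathcal C$, because
\[
(y\cdot\xi-\ii\ep)^{-N}=\frac{\ii^N}{(N-1)!}\int_0^\infty t^{N-1}e^{-\ep t}e^{-\ii ty\cdot\xi}\,dt .
\]
Integrating first over the hyperplanes $y\cdot\omega=s$, where $\omega=\xi/|\xi|$, we get
\[
m_\alpha^\ep(\xi)=|\xi|^{-N}\int\varrho_\alpha(s,\omega)\,(s-\ii\ep/|\xi|)^{-N}ds
\]
with $\varrho_\alpha$ smooth and compactly supported. The distributions $(s-\ii\delta)^{-N}$, $\delta>0$, form a bounded family and converge as $\delta\to0$. Hence $|m_\alpha^\ep|\le C|\xi|^{-N}$, and $m_\alpha^\ep$ converges pointwise to a function $m_\alpha$ which is smooth and homogeneous of degree $-N$. Moreover,
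\[
\sum_\alpha\xi^\alpha m_\alpha^\ep(\xi)=\int\Big(\frac{y\cdot\xi}{y\cdot\xi-\ii\ep}\Big)^N\theta(y)\,dy\to1 .
\]
So $M=\sum m_\alpha M_\alpha$ satisfies $AM=0$ and $MP=P$. It is the bounded pointwise limit of the symbols $\sum m_\alpha^\ep M_\alpha$, whose kernels are supported in $\mathcal C$.
\end{proof}

\begin{proposition}\label{prop:comp}
Assume $(W)$ and let $\Omega$ be Lipschitz. Let $u_k\wk0$ in $\hc$ have supports in a fixed ball, with $GJu_k$ bounded in $H^{-3/4}(\R^n)$. Suppose that $u_k-Gv_k\to0$ in $\hc$ for some bounded sequence $v_k\in\hc$. Then $u_k\to0$.
\end{proposition}

\begin{proof}
By a partition of unity, it suffices to prove $\la u_k,\chi u_k\ra\to0$ for $\chi\in C_0^\infty(U)$, where $U$ is a small neighborhood of a point of $\overline\Omega$. We may assume $\Omega\cap U=\Omega'\cap U$, where $\Omega'$ is $\R^n$ or a Lipschitz epigraph. Choose $\mathcal C$ with $\overline{\Omega'}+\mathcal C\subset\overline{\Omega'}$, and choose $\chi_1\in C_0^\infty(U)$ equal to $1$ near $\supp\chi$. Put
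\[
y_k=\chi_1M(D)(\chi Ju_k).
\]
Since $I-M=(I-M)(I-P)$, Lemma \ref{lem:int}$(a)$ gives $\chi Ju_k-y_k\to0$. Since $AM=0$, we have $Gy_k=A(\nabla\chi_1)M(D)\chi Ju_k$ in $\R^n$. The operator $A(\nabla\chi_1)M(D)\chi$ has a smooth compactly supported kernel, so $Gy_k\to0$ in $H_0$.

The support of $y_k$ is a compact subset of $\overline\Omega\cap U$. Translating into $\Omega$ and mollifying, we see that $y_k$ is a limit of functions in $C_0^\infty(\Omega)$ for the graph norm of $G$. Hence
\[
\la u_k,\chi u_k\ra=\la Gv_k,y_k\ra+o(1)=-\la v_k,Gy_k\ra+o(1)\to0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}$(a)$]
By \eqref{eq:ext}, a singular sequence at $z\ne0$ satisfies the hypotheses of Proposition \ref{prop:comp} with $v_k=u_k/z$. This contradicts $\|u_k\|=1$.
\end{proof}

\section{Surface waves when $(W)$ fails}

Suppose that $(W)$ fails, so that $n\ge3$. Given two planes, there is a third having a line in common with each. Hence there are two planes with a common line and different values of $\dim W$. Rotate the coordinates so that this line is the $x_n$ axis. Write $x=(x',y)$ and $\xi=(\eta,\tau)$, and let $\Pi_\eta$ be the plane spanned by $(\eta,0)$ and $(0,1)$.

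Let $K\subset\{y\le0\}$ be a smooth convex body whose boundary contains a neighborhood of $0$ in $\{y=0\}$. On this face $A(\nu)=-A_n$. Let $\cn(x)$ be any smooth strictly dissipative boundary condition. We first construct surface waves for the half space with boundary condition $\cn(0)$, and then localize them.

Let $\pi$ be the orthogonal projector on $X=\Ran A_n$, and let $A_n^{-1}$ denote the inverse of $A_n$ on $X$. The form $[a,a']=\la A_na,a'\ra$ has signature $(d,d)$ on $X$. By maximality, $\cn(0)=\Ker A_n\oplus\cn_+$, where $\cn_+\subset X$ has dimension $d$ and the form is positive definite on it. Let $\cn_-$ be the complement of $\cn_+$ in $X$ orthogonal for this form. It is negative definite.

For $0<|z|<v_{\min}|\eta|$, let $X_\pm(z,\eta)$ be the space of values $\pi u(0)$ of the solutions $u\in L^2(\R_\pm)$ of
\begin{equation}\label{eq:ode}
(z-\ii A(\eta,0)-A_n\partial_y)u=0 .
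\end{equation}
Such solutions satisfy
\begin{equation}\label{eq:en}
2\Re z\,\|u\|^2_{L^2(\R_\pm)}=\mp[\pi u(0),\pi u(0)] .
\end{equation}

\begin{proposition}\label{prop:surf}
There are $z_k\ne0$ and $\eta_k$ such that $X_+(z_k,\eta_k)\cap\cn_+\ne\{0\}$ and
\[
z_k\to0,\qquad|\eta_k|\to1,\qquad z_k/|z_k|\to\sigma\in\C_- .
\]
\end{proposition}

\begin{proof}
\emph{Step 1. Reduction to the boundary.} For $g\in X$ let $U_g$ have Fourier transform $(z-\ii A(\eta,\tau))^{-1}g$. This is a rational function of $\tau$ without real poles. It is $O(|\tau|^{-1})$, because $P(\eta,\tau)\pi=O(|\tau|^{-1})$. So $U_g$ is a decaying exponential polynomial on each half line. It is the unique $L^2(\R)$ solution of \eqref{eq:ode} with right side $g\delta(y)$. Its traces $a_\pm=\pi U_g(0\pm)\in X_\pm$ satisfy
\begin{equation}\label{eq:S}
a_+-a_-=-A_n^{-1}g,\qquad\tfrac12(a_++a_-)=Sg,\qquad S=z^{-1}\cP(\eta)+S_1(z,\eta).
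\end{equation}
Here, with $d\mu$ the normalized Lebesgue measure of the Fourier inversion formula,
\begin{align*}
\cP(\eta)&=\int\pi P(\eta,\tau)\pi\,d\mu(\tau),\\
S_1(z,\eta)&=\lim_{L\to\infty}\int_{-L}^L\pi(z-\ii A(\eta,\tau))^{-1}(I-P(\eta,\tau))\pi\,d\mu(\tau).
\end{align*}
The first integrand is $O(\tau^{-2})$ and the second is $\ii\tau^{-1}A_n^{-1}+O(\tau^{-2})$, locally uniformly in the parameters. So $\cP\ge0$ is continuous. The operator $S_1$ is jointly continuous, holomorphic in $|z|<v_{\min}|\eta|$, and skew-Hermitian at $z=0$.

Existence and uniqueness of $U_g$ give $X=X_+\oplus X_-$. The projector on $X_+$ along $X_-$ is $\frac12-SA_n$, which is meromorphic at $z=0$. For $\Re z>0$, \eqref{eq:en} shows that $X_\pm$ are definite subspaces, so both have dimension $d$. By continuity this holds for all admissible $z$.

\emph{Step 2. Zeros near the origin.} A vector $g\in X$ lies in $\Ker\cP(\eta)$ exactly when $P(\eta,\tau)g=0$ for all $\tau$. Thus $\Ker\cP(\eta)=W(\Pi_\eta)^\perp$. The dimension of this space is upper semicontinuous, and it is not constant on the connected sphere $|\eta|=1$. So there are unit vectors $\eta_k'\to\eta_0$ with
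\[
\dim\Ker\cP(\eta_k')<\dim\Ker\cP(\eta_0).
\]
For $g\in X$ write $-A_n^{-1}g=b_+-b_-$ with $b_\pm\in\cn_\pm$, and put $Yg=-\frac12(b_++b_-)$. Then
\[
\la Yg,g\ra=\tfrac12\big([b_+,b_+]-[b_-,b_-]\big)\ge c|g|^2 .
\]
By \eqref{eq:S}, we have $a_+\in\cn_+$ and $a_-\in\cn_-$ if and only if
\begin{equation}\label{eq:pencil}
\big(\cP(\eta)+z(Y+S_1(z,\eta))\big)g=0 .
\end{equation}
The Hermitian part of $Y+S_1(0,\eta)$ is positive definite, so its compression to $\Ker\cP(\eta)$ is invertible. Hence the determinant of \eqref{eq:pencil} vanishes at $z=0$ to order exactly $\dim\Ker\cP(\eta)$. By Hurwitz's theorem, for $\eta=\eta_k'$ it has zeros $z_k'\ne0$ with $z_k'\to0$. Therefore
\begin{equation}\label{eq:alt}
X_+(z_k',\eta_k')\cap\cn_+\ne\{0\}\quad\text{or}\quad X_-(z_k',\eta_k')\cap\cn_-\ne\{0\}.
\end{equation}

\emph{Step 3. Choice of the side.} We claim that $X_+\cap\cn_+\ne\{0\}$ at points arbitrarily close to $(0,\eta_0)$ or to $(0,-\eta_0)$. Suppose not. For some $\ep>0$, all $0<|z|\le\ep$ and all $\eta$ near $-\eta_0$, the space $X_+$ is then the graph of a map $\Theta(z,\eta):\cn_-\to\cn_+$. This map is jointly continuous, holomorphic in $z$, and meromorphic at $z=0$.

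For imaginary $z$, \eqref{eq:en} shows that $\Theta$ is an isometry for the norms $|[a,a]|^{1/2}$. So it has no pole at $0$. Cauchy's formula on $|z|=\ep$ makes it jointly continuous up to $z=0$, where it is again an isometry. Thus $\Theta$ is injective near $(0,-\eta_0)$, that is, $X_+\cap\cn_-=\{0\}$ there. The reflection $y\mapsto-y$ gives $X_-(z,\eta)=X_+(-z,-\eta)$. Both alternatives in \eqref{eq:alt} are now excluded for large $k$. This contradiction proves the claim.

\emph{Step 4. Direction of approach.} Let $(z_k,\eta_k)\to(0,\pm\eta_0)$ be points given by the claim, and let $0\ne a\in X_+\cap\cn_+$. For $g=-A_na$ we have $a_+=a$ and $a_-=0$. So \eqref{eq:pencil} holds, and
\[
z_k=-\frac{\la\cP g,g\ra}{\la(Y+S_1)g,g\ra}.
\]
The numerator is nonnegative. For large $k$ the denominator has real part at least $c|g|^2/2$ and modulus at most $C|g|^2$. Hence $\Re z_k\le-c'|z_k|$ with $c'>0$, and we pass to a subsequence.
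\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}$(b)$]
Fix $t>0$. Multiply $(z_k,\eta_k)$ by $t/|z_k|$ and rescale $y$, keeping the same notation. Now $z_k\to t\sigma$ and $|\eta_k|\to\infty$. We have solutions $u_k$ of \eqref{eq:ode}, smooth on $[0,\infty)$, with $\|u_k\|_{L^2(\R_+)}=1$ and $u_k(0)\in\cn(0)$. By \eqref{eq:en}, the vectors $g_k=-A_nu_k(0)$ are bounded.

The extension of $u_k$ by zero has Fourier transform $\mathcal R(\tau)g_k$, where
\[
\mathcal R(\tau)=(z_k-\ii A(\eta_k,\tau))^{-1}=z_k^{-1}P(\eta_k,\tau)+O(|(\eta_k,\tau)|^{-1}).
\]
By \eqref{eq:PAP}, $\partial_\tau\mathcal R=\ii\mathcal RA_n\mathcal R=O(|(\eta_k,\tau)|^{-1})$. Plancherel's theorem gives $\|yu_k\|=O(|\eta_k|^{-1/2})$, so $u_k$ concentrates at $y=0$.

For small $\delta>0$ take a smooth cutoff $\chi=\chi_0(x')\chi_1(y)$ supported in $|x'|,|y|<\delta$, with $\|\chi_0\|_{L^2}=1$ and $\chi_1=1$ near $0$. Put $F_k=e^{\ii\eta_k\cdot x'}u_k(y)$ and $v_k=\chi F_k\in\hc$. Then $\|v_k\|\to1$ and $v_k\wk0$. To restore the boundary condition, set
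\[
p_k=(1-z_k)(1-G_b)^{-1}v_k\in D(G_b),\qquad e_k=p_k-v_k .
\]
Then $e_k\wk0$ and
\begin{equation}\label{eq:e}
(G_b-z_k)p_k=(1-z_k)e_k,\qquad(1-G)e_k=\sum_jA_j(\partial_j\chi)F_k .
\end{equation}
We estimate the two terms of $\|e_k\|^2=\Re\la(1-G)e_k,e_k\ra+\Re\la Ge_k,e_k\ra$.

By \eqref{eq:ext} and the bound on $g_k$, Lemma \ref{lem:int}$(a)$ applies to $J(\varphi e_k)$ and to $J((\partial_j\chi)F_k)$. Since $\varphi=1$ near $\supp\chi$, \eqref{eq:PAP} shows that the first term tends to $0$.

For the second term, let $p\in\cn(x)$ and $v\in\C^r$. Write $p-v=a+a'$ with $a\in\cn(x)$ and $|a'|=\dist(v,\cn(x))$. Strict dissipation gives
\[
\la A(\nu)(p-v),p-v\ra\le-2c|A(\nu)a|^2+2|A(\nu)a||a'|+C|a'|^2\le C'|a'|^2 .
\]
Apply Green's formula, first with $p_k$ replaced by $C^1$ approximants in $D(G_b)$. We obtain
\[
\Re\la Ge_k,e_k\ra\le C\int_\Gamma\dist(v_k,\cn(x))^2\,dS\le C\delta^2 .
\]
The last inequality holds because $\Ker A_n\subset\cn(x)$ on the face, so that $\dist(v_k,\cn(x))\le C\delta|\chi_0||g_k|$.

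Thus $\limsup\|e_k\|\le C\delta$, with $C$ independent of $\delta$. The weakly null sequence $\varphi p_k=v_k+\varphi e_k\in D(G_b)$ is supported in $|x|\le\rho$. By \eqref{eq:e},
\[
(G_b-z_k)(\varphi p_k)=(1-z_k)\varphi e_k+A(\nabla\varphi)e_k .
\]
Since $\delta$ is arbitrarily small, $t\sigma\in\Sigma$.
\end{proof}

\section{Degenerate impedance conditions}

We begin with the Maxwell problem \eqref{eq:max}.

\begin{proposition}\label{prop:ray}
Suppose that there are points $x^k\in\Gamma$ with
\[
0\ne\gamma(x^k)\to0,\qquad\nabla_\Gamma\gamma(x^k)\to0,\qquad\gamma(x^k)/|\gamma(x^k)|\to\omega .
\]
Then $-t\omega\in\Sigma$ for all $t\ge0$.
\end{proposition}

\begin{proof}
Since $\Sigma$ is closed we may assume $t>0$. Extend $\gamma$ and $\nu$ near $\Gamma$ as constants along the normals. Put $h_k=|\gamma(x^k)|$. Use coordinates $y$ obtained from $(x-x^k)/h_k$ by a rotation taking $-\nu(x^k)$ to $e_3$. On bounded sets of $y$, the domain tends to $\{y_3>0\}$, while $\nu\to-e_3$ and $\gamma/h_k\to\omega$ in $C^1$.

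Take $\chi\in C_0^\infty(\R^3)$ equal to $1$ near $0$, let $L$ be large, and set
\[
\Phi=\chi(y/L)e^{t(\ii y_1-y_3)},\qquad B_k=\nabla_y\Phi,\qquad E_k=-\gamma\,\nu\wedge B_k .
\]
Then $u_k=(E_k,B_k)\in D(G_b)$ and $\curl B_k=0$. Uniformly in $y$ we have $E_k\to0$ and
\[
\curl_xE_k\to\omega\curl_y(e_3\wedge\nabla\Phi)=\omega(e_3\Delta\Phi-\partial_3\nabla\Phi).
\]
Without the cutoff the last expression would equal $t\omega\nabla\Phi$. The error due to the cutoff is $O(1)$ in $L^2(\{y_3>0\})$, while the norm of $\nabla\Phi$ there is at least $cL$. Hence
\[
\limsup\|(G_b+t\omega)u_k\|/\|u_k\|\le C/L .
\]
The diameters of the supports tend to $0$, so $u_k/\|u_k\|\wk0$. Letting $L\to\infty$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:ex}]
$(a)$ There are points $x^k$ with $\gamma(x^k)>0$ converging to a zero of $\gamma$. This zero is a minimum, so $\nabla_\Gamma\gamma(x^k)\to0$. Proposition \ref{prop:ray} gives $(-\infty,0]\subset\Sigma$.

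Conversely, for $C^1$ elements $u=(E,B)$ of the domain with bounded support,
\[
I(u):=\la\curl B,E\ra-\la B,\curl E\ra=-\int_\Gamma\gamma|\nu\wedge B|^2dS .
\]
By closure, $I(u)$ is real and $\|\nu\wedge E\|^2_{L^2(\Gamma)}\le|I(u)|\max\gamma$ for all $u\in D(G_b)$. Let $u_k=(E_k,B_k)$ be a singular sequence at $z\ne0$. Proposition \ref{prop:comp} applies to $(E_k,0)=z^{-1}G(0,B_k)+o(1)$ and gives $E_k\to0$. Then
\[
I(u_k)=z\|E_k\|^2+\bar z\|B_k\|^2+o(1)\to\bar z,
\]
so $z$ is real. Thus $\Sigma=(-\infty,0]$. Its complement is connected, and Theorem \ref{thm:main} gives the remaining assertion.

$(b)$ Given $|\omega|=1$ with $\Re\omega\ge0$, apply Proposition \ref{prop:ray} to points of the sphere with $x_1^2=\Re\omega/k$ and $x_2^3=\Im\omega/k$.

$(c)$ In the same way $\omega=\pm\ii$ gives $\ii\R\subset\Sigma$. The boundary condition is maximal dissipative for both $G$ and $-G$, so $G_b$ is skew-adjoint.

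$(d)$ Use polar coordinates $(\varrho,\theta)$ on $\Omega=\{\varrho>1\}\subset\R^2$, and take
\[
G(u_1,u_2)=\big((\partial_1-\ii\partial_2)u_2,\ (\partial_1+\ii\partial_2)u_1\big),
\]
with the boundary condition
\[
\Lambda u:=e^{-\ii\theta}u_2-(1-e^{\ii\theta})u_1=0\quad\text{on }\Gamma .
\]
On this line $\la A(\nu)u,u\ra=-2(1-\cos\theta)|u_1|^2$, so we have a smooth boundary problem. Weak and strong solutions coincide \cite{LP1}. Thus $D(G_b)$ consists of all $u$ with $u,Gu\in\hc$ and $\Lambda u=0$ in $H^{-1/2}(\Gamma)$.

Let $z=-s$ with $\Re s>0$. The Macdonald functions $K_m$ have no zeros in this half plane. Separation of variables shows that the $L^2$ solutions of $Gu=zu$ are the orthogonal sums $\sum_{m\in\mathbb Z}a_mu^m$, where
\[
u^m=K_m(s)^{-1}\big(K_m(s\varrho)e^{\ii m\theta},\ K_{m+1}(s\varrho)e^{\ii(m+1)\theta}\big).
\]
Put $\mu_m=K_{m+1}(s)/K_m(s)$. Green's formula gives $\|u^m\|^2=2\pi\Re\mu_m/\Re s$, so $\Re\mu_m>0$. The recurrence for $K_m$ and the relation $K_{-m}=K_m$ give
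\[
\mu_m=2m/s+1/\mu_{m-1},\qquad\mu_{-m}=1/\mu_{m-1}.
\]
Hence $\Re\mu_m\ge2m\Re(1/s)$, and as $m\to+\infty$,
\[
\mu_m=2m/s+O(m^{-1}),\qquad\mu_{-m}=s/(2m)+O(m^{-2}).
\]
Therefore $\sum a_mu^m$ converges in $\hc$ exactly when
\begin{equation}\label{eq:l2}
\sum_{m\ge1}\big(m|a_m|^2+m^{-1}|a_{-m}|^2\big)<\infty .
\end{equation}
The equation $\Lambda\sum a_mu^m=\sum g_me^{\ii m\theta}$ reads
\begin{equation}\label{eq:rec}
a_{m-1}-(1-\mu_m)a_m=g_m,\qquad m\in\mathbb Z .
\end{equation}
Choose $m_0\ge1$ with $|1-\mu_m|\ge2$ for $m>m_0$. Each value of $a_{m_0}$ determines exactly one solution of \eqref{eq:rec}.

We claim that every solution satisfies \eqref{eq:l2} if $\sum|m||g_m|^2<\infty$. For positive indices this follows from $|a_m|\le(|a_{m-1}|+|g_m|)/2$, $m>m_0$. For negative indices put $\beta=\Re s/2$. Since $\prod_{l=i}^{j}|1-\mu_{-l}|\le C(i/j)^\beta$ for $1\le i\le j$, we have
\[
j^{-1/2}|a_{-j}|\le Cj^{-1/2-\beta}+C\sum_{i=1}^jj^{-1/2-\beta}\,i^{\beta-1/2}\,\big(i^{1/2}|g_{-i}|\big).
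\]
The kernel in the sum is bounded on $\ell^2$, by Schur's test with the weights $j^{-1/2}$. This proves the claim.

Taking $g=0$, we find $\dim\Ker(G_b-z)=1$. For $f\in\hc$, ellipticity gives $R_0(z)Jf\in H^1(\R^2)$, so $g=-\Lambda R_0(z)Jf\in H^{1/2}(\Gamma)$. With $a_m$ solving \eqref{eq:rec}, the function $u=R_0(z)Jf+\sum a_mu^m$ lies in $D(G_b)$ and satisfies $(z-G_b)u=f$. Thus $G_b-z$ is surjective with one-dimensional kernel for every $z\in\C_-$. In particular $\Sigma\subset\ii\R$. The spectrum in $\C_-$ is not discrete, so Theorem \ref{thm:main} forces $\Sigma=\ii\R$.
\end{proof}

\end{document}
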